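\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathcal{K}}

\title{Blocking Paths and Stable Matchings in\\ Normal Coalition Formation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study coalition formation problems whose permissible coalitions form a normal hypergraph. These problems generalize marriage markets and have a stable matching at every preference profile. We ask whether the theorem of Roth and Vande Vate (1990) generalizes with them: can stability always be reached by satisfying blocking coalitions one at a time?

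First, we show that it cannot, and we determine the exact thresholds. Paths to stability are guaranteed if coalitions have at most two members, or if each agent has at most two permissible coalitions. They can fail when both bounds are three. Second, deciding whether a path exists is PSPACE-complete for normal problems, and shortest paths can be exponentially long. Finally, random blocking that starts with all agents alone may reach stability with only exponentially small probability.
\end{abstract}

\section{Introduction}

Stability is often offered as a prediction for markets that have no clearinghouse. Such a prediction needs two things: a stable outcome must exist, and the agents must be able to get there. \textbf{Marriage markets} provide both. Stable matchings exist (Gale and Shapley, 1962), and although successive blockings can cycle (Knuth, 1976), some sequence of blockings leads from any matching to a stable one (Roth and Vande Vate, 1990). In \textbf{roommate markets} existence can fail, but whenever a stable matching exists, such sequences exist too (Diamantoudi, Miyagawa, and Xue, 2004).

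Teams, firms, and partnerships often have more than two members. For them, the first requirement is well understood. A family of permissible coalitions guarantees a nonempty core for every game without transferable utility exactly when it is a \textbf{normal hypergraph} (Boros, Gurvich, and Vasin, 1997; see also Kaneko and Wooders, 1982). The normal families whose coalitions are pairs are the bipartite graphs. Other examples are the connected coalitions of a tree (Demange, 2004) and all unimodular hypergraphs (see Bir\'o, Cs\'aji, and Schlotter, 2025). Normality is thus the general form of the two-sidedness behind Gale and Shapley's theorem. Is it also the general form of the two-sidedness behind Roth and Vande Vate's?

Related work gives evidence in both directions. Paths to stability exist in markets with couples under weak responsiveness (Klaus and Klijn, 2007), in many-to-many markets with one substitutable and one responsive side (Kojima and \"Unver, 2008), and in Danilov's three-sided model (Samejima, 2018). The closest paper to ours is Bonifacio, Inarra, and Neme (2024), who ask which coalition formation games with a stable outcome converge to stability. They show that the weak top coalition property and ordinal balancedness do not suffice. Those two conditions concern a single preference profile. To our knowledge, the question has remained open for structures that guarantee existence at \emph{every} profile.

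We answer it in the negative and obtain three results. First, among normal problems with coalitions of at most $r$ members and at most $\Delta$ coalitions per agent, paths to stability are guaranteed if and only if $r\le 2$ or $\Delta\le 2$ (Theorem~\ref{thm.domain}). The counterexample for $r=\Delta=3$ has a cycle of matchings, each with exactly one blocking coalition. Second, blocking in normal problems can simulate any polynomial-space computation. Hence, deciding whether a path to stability exists is PSPACE-complete (Theorem~\ref{thm.pspace}). Third, the failure is not confined to unfavorable starting points: a random process that starts from the empty matching can be trapped with probability exponentially close to one (Corollary~\ref{cor.random}).

These results differ from the recent theorem of Cs\'aji (2026) that finding a stable matching in a normal, and even a unimodular, hypergraph is PPAD-complete. Hardness of search does not exclude that paths to stability always exist. In our counterexample, on the other hand, a stable matching can be written down at once, yet blocking never reaches one.

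The positive half of Theorem~\ref{thm.domain} combines two known ideas: the two-phase argument of Ackermann et al.\ (2011) and the two-order argument of Sands, Sauer, and Woodrow (1982). The negative results are our main contribution. They make each blocking wait for the preceding one, in the spirit of the speed-independent circuits of Muller and Bartky (1959). The difficulty is to arrange this without creating the odd cycles that normality forbids.

Section~\ref{sec.pre} sets up the model, and Section~\ref{sec.orders} develops two tools based on partial orders. Section~\ref{sec.main} states the main results, and Section~\ref{sec.conclude} concludes. Proofs are collected in Appendices~\ref{app.tools} and~\ref{app.main}.

\section{Preliminaries}\label{sec.pre}

\subsection{Model}

Let $N$ be a finite \textbf{set of agents} and $\K$ a family of \textbf{permissible coalitions}, each a subset of $N$ with at least two members. We call $(N,\K)$ a \textbf{structure}. Its \textbf{rank} is the largest size of a permissible coalition. Its \textbf{degree} is the largest number of permissible coalitions that contain one agent.

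Agent $i$ has a strict linear order $\succ_i$ over the permissible coalitions that contain $i$ and prefers each of them to being alone. A \textbf{problem} is a structure together with a preference profile. It is a hedonic game in which all other nonsingleton coalitions are unacceptable. From now on, ``coalition'' means permissible coalition.

A \textbf{matching} $\mu\subseteq\K$ is a set of pairwise disjoint coalitions; agents in none of them are alone. We say that the coalitions in $\mu$ are \textbf{present} at $\mu$.

\subsection{Stability and blocking paths}

Coalition $T$ \textbf{deters} coalition $S$, written $S\to T$, if some agent $i\in S\cap T$ has $T\succ_i S$. Of two distinct coalitions that intersect, at least one deters the other. Each deters the other if their common members disagree.

\begin{defi}[\textbf{Stability}]
A coalition $S\notin\mu$ \textbf{blocks} the matching $\mu$ if no coalition in $\mu$ deters it, that is, if all members of $S$ prefer $S$ to their situation at $\mu$. A matching is \textbf{stable} if no coalition blocks it.
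\end{defi}

When a blocking coalition $S$ forms, the coalitions that it meets are \textbf{dissolved}, and their remaining members are left alone. The resulting matching is
\[ \mu[S]:=\{T\in\mu\mid T\cap S=\emptyset\}\cup\{S\}. \]
This is the rule used by Roth and Vande Vate (1990) and by Bonifacio et al.\ (2024).

\begin{defi}[\textbf{Paths to stability}]
A \textbf{blocking path} of length $L\ge0$ is a sequence of matchings $\mu_0,\ldots,\mu_L$ in which each $\mu_{\ell+1}$ equals $\mu_\ell[S]$ for some $S$ that blocks $\mu_\ell$. It is a \textbf{path to stability} if $\mu_L$ is stable. A problem is \textbf{convergent} if a path to stability starts at every matching.
\end{defi}

New blocking opportunities arise only locally.

\begin{lemm}[\textbf{New blocking coalitions}]\label{lemm.local}
Let $S$ block $\mu$. Then $S$ deters every coalition that it dissolves. Moreover, a coalition that blocks $\mu[S]$ but not $\mu$ is deterred by one of the dissolved coalitions.
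\end{lemm}

\subsection{Normal structures}

The \textbf{intersection graph} of a structure has vertex set $\K$ and joins two coalitions if they intersect. A graph is perfect if the chromatic number equals the clique number in each of its induced subgraphs.

\begin{defi}[\textbf{Normality}]
A structure, and any problem based on it, is \textbf{normal} if
\begin{enumerate}
\item[(N1)] every nonempty family of pairwise intersecting coalitions has a common member; and
\item[(N2)] the intersection graph is perfect.
\end{enumerate}
\end{defi}

By Lov\'asz (1972), normality is equivalent to integrality of the polytope of nonnegative vectors $x\in\mathbb{R}^{\K}$ with $\sum_{S\ni i}x_S\le1$ for all $i\in N$. Together with the lemma of Scarf (1967), this implies that \emph{every normal problem has a stable matching} (see Boros and Gurvich, 1996; Aharoni and Holzman, 1998; Bir\'o and Fleiner, 2016). This fact motivates our question, but our proofs do not use it.

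\section{Partial orders on coalitions}\label{sec.orders}

\subsection{A sufficient condition for convergence}

In a marriage market, one couple deters another through a shared man or through a shared woman. Each of these two relations is transitive. No other feature of the model is needed for convergence.

\begin{prop}[\textbf{Two orders suffice}]\label{prop.two}
Suppose that the relation $\to$ is the union of two strict partial orders on $\K$. Then, from every matching, there is a path to stability of length at most $|\K|^2+|\K|$.
\end{prop}

The path has two phases. The first uses only blockings that improve on a present coalition in the first order. Once these are exhausted, the second phase proceeds without ever creating another one.

\subsection{Normal problems from partial orders}

For the negative results, a partial order plays a different role: it records which coalitions intersect.

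\begin{lemm}[\textbf{A test for normality}]\label{lemm.normal}
Suppose that $\K$ carries a partial order such that distinct coalitions intersect exactly when they are comparable, and the coalitions in each chain have a common member. Then the structure is normal.
\end{lemm}

The next result lets us specify a normal problem without listing its agents.

\begin{prop}[\textbf{Realization}]\label{prop.real}
Let $V$ be a finite partially ordered set with no chain of four elements. For some comparable pairs $\{u,v\}$, designate one element as \textbf{displacing} the other, in such a way that no three elements displace one another cyclically. Then one can construct in polynomial time a normal problem of degree at most three, with one coalition for each element of $V$, such that
\begin{enumerate}
\item[\textup{(a)}] incomparable elements are disjoint;
\item[\textup{(b)}] if $v$ displaces $u$, then $v$ deters $u$ and $u$ does not deter $v$; and
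\item[\textup{(c)}] in every other comparable pair, each element deters the other.
\end{enumerate}
\end{prop}

In such a problem, an absent coalition blocks exactly when it displaces every present coalition comparable with it. Lemmas~\ref{lemm.local} and~\ref{lemm.normal} and both propositions are proved in Appendix~\ref{app.tools}.

\section{Main results}\label{sec.main}

\subsection{A maximal domain result}

Our first theorem identifies the bounds on rank and degree under which guaranteed existence implies convergence.

\begin{theorem}[\textbf{Convergence of normal problems}]\label{thm.domain}
For integers $r\ge2$ and $\Delta\ge1$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] every normal problem of rank at most $r$ and degree at most $\Delta$ is convergent;
\item[\textup{(ii)}] $r\le2$ or $\Delta\le2$.
\end{enumerate}
\end{theorem}

Under (ii), normality makes Proposition~\ref{prop.two} applicable; the case $r=2$ is the theorem of Roth and Vande Vate. The converse rests on the following example, which we verify in Appendix~\ref{app.main}.

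\begin{exam}[\textbf{A normal problem that is not convergent}]\label{exam.ring}
Indices are taken modulo $10$. For each index $t$, there are nine agents $1_t,\ldots,9_t$ and seven coalitions $A_t,\ldots,G_t$, which make up \textbf{segment} $t$. A coalition consists of the agents who list it below.
\[
\begin{array}{lll}
1_t:\ A_t\succ C_t\succ B_t \qquad & 4_t:\ D_t\succ E_t \qquad & 7_t:\ G_t\succ A_{t+2}\\
2_t:\ B_t\succ A_t & 5_t:\ E_t\succ F_t & 8_t:\ D_{t+4}\succ C_t\\
3_t:\ C_t\succ B_t\succ D_t & 6_t:\ F_t\succ G_t & 9_t:\ G_{t-3}\succ E_t
\end{array}
\]
The problem is normal and has rank three and degree three. The matching that contains $A_s,D_s,F_s$ for every $s$ is stable. Now let $\mu^t$ consist of
\[
\begin{array}{ll}
B_s,E_s,G_s & \text{for } s\in\{t-2,t-1\},\\
B_s,F_s & \text{for } s\in\{t,t+1\},\\
A_s,D_s,F_s & \text{for } s\in\{t+2,\ldots,t+7\}.
\end{array}
\]
Starting from $\mu^t$, the coalitions
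\[ E_t,\quad G_t,\quad B_{t+2},\quad C_{t-2},\quad A_{t-2},\quad D_{t-2},\quad F_{t-2} \]
form in this order, and each is the only blocking coalition at its turn. The result is $\mu^{t+1}$. Hence, the only blocking path from $\mu^0$ returns to $\mu^0$ after $70$ steps without meeting a stable matching.

To see the mechanism, think of the even and the odd segments as two rings. On each ring, a short stretch differs from the stable matching and travels forward. Its rear is held at a gate: agent $2_t$ prevents $A_t$ from replacing $B_t$ directly, so the replacement must pass through $C_t$. Agent $8_t$ allows this only after the front of the stretch has advanced. The front, in turn, is held by an agent $9_s$ until the rear on the other ring has advanced. Neither stretch can therefore vanish or fill its ring.\hfill$\diamond$
\end{exam}

\begin{remark}[\textbf{Selection rules}]
Every matching on the cycle has a unique blocking coalition. The conclusion is therefore the same under any rule for selecting among blocking coalitions, and also if several disjoint ones may form simultaneously.\hfill$\diamond$
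\end{remark}

\subsection{The complexity of reaching stability}

Given Theorem~\ref{thm.domain}, one would like a test for whether stability can be reached from a given matching. There is no polynomial-time test unless $\mathrm{P}=\mathrm{PSPACE}$. The input below lists the coalitions and the preferences explicitly.

\begin{theorem}[\textbf{Reachability is PSPACE-complete}]\label{thm.pspace}
Consider normal problems of degree at most three.
\begin{enumerate}
\item[\textup{(a)}] Deciding whether a path to stability starts at a given matching is PSPACE-complete.
\item[\textup{(b)}] For each $n$, there are such a problem, of size polynomial in $n$, and a matching from which paths to stability exist but all have length at least $2^n$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app.main}, stores a bit in a pair of coalitions that deter each other. As at the gates of Example~\ref{exam.ring}, the bit can change only through a third coalition. Normality restricts what this third coalition can test. We use one kind of bit that reacts only to other bits being on and another that reacts only to other bits being off. Alternating between the two kinds is enough to run a program.

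\subsection{Random paths}

In the \textbf{uniform process}, a blocking coalition is drawn uniformly at random and formed, and this is repeated until the matching is stable. Every stable matching can be reached from the empty matching, by forming its coalitions one by one. Nevertheless, the process may be very unlikely to reach any of them.

\begin{corollary}[\textbf{Random paths in normal problems}]\label{cor.random}
In a normal problem of rank at most two or degree at most two, the uniform process reaches stability with probability one from every matching. By contrast, there is $\varepsilon>0$ such that, for each $k\ge1$, some normal problem with $90k$ agents, rank three, and degree three has the following property: from the empty matching, the uniform process ever reaches stability with probability at most $(1-\varepsilon)^k$.
\end{corollary}

\section{Concluding remarks}\label{sec.conclude}

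In marriage markets, the structure that guarantees a stable matching also guarantees a decentralized route to one. We have shown that the two guarantees separate as soon as coalitions may have three members and agents may have three options. Beyond that point, the matchings at which myopic agents spend all their time can be unstable, even though the core is nonempty at every profile.

Our results settle the question for normal structures and for their subclasses defined by rank and degree. They do not settle it for the smaller classes of balanced or unimodular hypergraphs. We also do not know whether Theorem~\ref{thm.pspace} remains true at rank three, since its proof uses larger coalitions.

\appendix
\section*{Appendices}

\section{Proofs for Sections~\ref{sec.pre} and~\ref{sec.orders}}\label{app.tools}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemm.local}}]
A dissolved coalition intersects $S$ and does not deter $S$, so $S$ deters it. In particular, no dissolved coalition blocks $\mu[S]$. Hence, a coalition $U$ that blocks $\mu[S]$ is not in $\mu$. If $U$ does not block $\mu$, then some $T\in\mu$ deters it. Since $U$ blocks $\mu[S]$, coalition $T$ has been dissolved.
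\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop.two}}]
Let $\to$ be the union of the strict partial orders $<_1$ and $<_2$, and let $m=|\K|$.

\emph{Phase 1.} As long as some blocking coalition $S$ satisfies $T<_1S$ for a present coalition $T$, form such an $S$. Give each coalition $T$ the weight $|\{U\mid T\le_1U\}|$. Each step dissolves $T$, possibly with other coalitions, and adds a coalition of smaller weight than $T$. The total weight of the matching is at most $m^2$ initially and falls at each step. After at most $m^2$ steps, we reach a matching $\mu$ with the property
\begin{equation}\label{eq.inv}
\text{no $T\in\mu$ and no $U$ that blocks $\mu$ satisfy $T<_1U$.}
\end{equation}

\emph{Phase 2.} Suppose that $\mu$ satisfies \eqref{eq.inv} and is not stable. Form a coalition $S$ that is $<_1$-maximal among those blocking $\mu$. By Lemma~\ref{lemm.local} and \eqref{eq.inv}, every dissolved coalition $W$ satisfies $W<_2S$.

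We claim that $\mu[S]$ satisfies \eqref{eq.inv}. Suppose instead that $U$ blocks $\mu[S]$ and $T<_1U$ for some $T\in\mu[S]$. If $U$ blocks $\mu$, then $T\in\mu$ contradicts \eqref{eq.inv} and $T=S$ contradicts the choice of $S$. Otherwise, by Lemma~\ref{lemm.local}, $U\to W$ for a dissolved coalition $W$. If $U<_2W$, then $U<_2S$, so $U$ does not block $\mu[S]$. If $U<_1W$, then $T<_1W$, so $T$ and $W$ are distinct and intersect. Since $W\in\mu$, it follows that $T\notin\mu$, that is, $T=S$. But then $W$ deters $S$, although $S$ blocks $\mu$. This proves the claim, and we can repeat the step.

Finally, consider the set $\{U\mid U\le_2T\text{ for some }T\in\mu\}$. A step of Phase 2 removes nothing from it, because every dissolved coalition lies below $S$ in $<_2$. The step adds $S$, which was not in the set because it blocks $\mu$. Hence, Phase 2 reaches a stable matching within $m$ steps.
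\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemm.normal}}]
A family of pairwise intersecting coalitions is a chain, which gives (N1). In any subfamily, color each coalition by the size of a longest chain that has it as its top element. This is a proper coloring with as many colors as a largest clique has vertices, which gives (N2).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop.real}}]
We create three kinds of agents and identify each $v\in V$ with the set of agents who list it.
\begin{itemize}
\item For each maximal chain, one agent lists its elements and ranks $v$ above $u$ whenever $v$ displaces $u$. This is possible because the chain has at most three elements and no displacement cycle.
\item For each comparable pair without displacement, two agents list only this pair and rank it in opposite ways.
\item For each $v\in V$, one agent lists only $v$.
\end{itemize}
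The coalitions are distinct and have at least two members each. There are $O(|V|^3)$ agents, each listing at most three coalitions. Properties (a)--(c) hold by construction, and Lemma~\ref{lemm.normal} gives normality.
\end{proof}

\section{Proofs for Section~\ref{sec.main}}\label{app.main}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.domain}}]
\emph{(ii) implies (i).} Consider a normal problem of rank at most two, and view its coalitions as the edges of a graph on $N$. A triangle would violate (N1). The edges of a longer odd cycle would induce an odd cycle of the same length in the intersection graph, violating (N2). So the graph is bipartite, with sides $N_1$ and $N_2$. Write $S<_jT$ if $S$ and $T$ share an agent in $N_j$ who prefers $T$. Each coalition has exactly one member in $N_j$, so $<_j$ is a strict partial order. The union of $<_1$ and $<_2$ is $\to$.

Next, consider a normal problem of degree at most two. By (N1), its intersection graph has no triangle. By (N2), it is then bipartite, with classes $\K_1$ and $\K_2$. Write $S<_jT$ if $S\to T$ and $S\in\K_j$. There are no $S<_jT<_jU$, so $<_j$ is a strict partial order, and again the union is $\to$. In both cases, Proposition~\ref{prop.two} applies.

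\medskip
\emph{(i) implies (ii).} It suffices to verify Example~\ref{exam.ring}. Each agent lists at most three coalitions. The members of each coalition, and all coalitions that deter it, are as follows.
\[
\begin{array}{lll}
\text{coalition}\quad & \text{members} & \text{deterred by}\\ \hline
A_t & 1_t,\ 2_t,\ 7_{t-2}\qquad & B_t,\ G_{t-2}\\
B_t & 1_t,\ 2_t,\ 3_t & A_t,\ C_t\\
C_t & 1_t,\ 3_t,\ 8_t & A_t,\ D_{t+4}\\
D_t & 3_t,\ 4_t,\ 8_{t-4} & B_t,\ C_t\\
E_t & 4_t,\ 5_t,\ 9_t & D_t,\ G_{t-3}\\
F_t & 5_t,\ 6_t & E_t\\
G_t & 6_t,\ 7_t,\ 9_{t+3} & F_t
\end{array}
\]
In particular, the rank is three, and $\{A_s,D_s,F_s\mid s\in\mathbb{Z}_{10}\}$ is a stable matching.

\emph{Normality.} Give every $B_t$ level $1$. For even $t$, give $A_t,D_t,F_t$ level $0$ and $C_t,E_t,G_t$ level $2$. For odd $t$, interchange levels $0$ and $2$. Each agent lists coalitions of pairwise different levels: for agents $1_t,\ldots,8_t$ the indices involved have the same parity, and for agent $9_t$ they have opposite parities. Put $S<T$ if $S$ and $T$ intersect and $S$ has the lower level. If $S<T<U$, then $T=B_t$ for some $t$. Since $B_t$ meets only $A_t$, $C_t$, and $D_t$, the set $\{S,T,U\}$ is $\{A_t,B_t,C_t\}$ or $\{D_t,B_t,C_t\}$. These two sets have the common members $1_t$ and $3_t$, respectively. Hence, $<$ is transitive and every chain has a common member. Lemma~\ref{lemm.normal} applies.

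\emph{The matching $\mu^t$.} Within each segment, the coalitions of $\mu^t$ are disjoint. Coalitions of different segments meet only in agents $7_s$, $8_s$, and $9_s$. No $C_s$ is present; $A_t$ and $A_{t+1}$ are absent; and so are $G_{t-5}$ and $G_{t-4}$. Thus, $\mu^t$ is a matching. We examine the absent coalitions.
\begin{itemize}
\item For $s\in\{t+2,\ldots,t+7\}$, $A_s$ deters $B_s$ and $C_s$, $D_s$ deters $E_s$, and $F_s$ deters $G_s$.
\item For $s\in\{t-2,\ldots,t+1\}$, $B_s$ deters $A_s$ and $D_s$. Coalition $C_s$ is deterred by $D_{s+4}$, which is present because $s+4\in\{t+2,\ldots,t+5\}$.
\item For $s\in\{t-2,t-1\}$, $E_s$ deters $F_s$. For $s\in\{t,t+1\}$, $F_s$ deters $G_s$. Finally, $G_{t-2}$ deters $E_{t+1}$.
\end{itemize}
Only $E_t$ remains. It blocks, because $D_t$ and $G_{t-3}=G_{t+7}$ are absent.

\emph{The seven steps.} Suppose that the only blocking coalition forms. By Lemma~\ref{lemm.local}, the next blocking coalitions are among those deterred by a dissolved coalition. Each step below dissolves exactly one coalition. The last two columns together list all coalitions that the dissolved one deters.
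\[
\begin{array}{cllll}
\text{step} & \text{forms} & \text{dissolves} & \text{now blocks} & \text{still deterred}\\ \hline
1 & E_t & F_t & G_t & \\
2 & G_t & A_{t+2} & B_{t+2} & C_{t+2}\text{, by }D_{t+6}\\
3 & B_{t+2} & D_{t+2} & C_{t-2} & E_{t+2}\text{, by }G_{t-1}\\
4 & C_{t-2} & B_{t-2} & A_{t-2} & D_{t-2}\text{, by }C_{t-2}\\
5 & A_{t-2} & C_{t-2} & D_{t-2} & B_{t-2}\text{, by }A_{t-2}\\
6 & D_{t-2} & E_{t-2} & F_{t-2} & \\
7 & F_{t-2} & G_{t-2} & E_{t+1} & A_t\text{, by }B_t
\end{array}
\]
The entries in the fourth column are checked against the first table; in step 4 we use that $G_{t-4}=G_{t+6}$ is absent. After step 7, segment $t-2$ contributes $A_{t-2},D_{t-2},F_{t-2}$, segment $t$ contributes $B_t,E_t,G_t$, and segment $t+2$ contributes $B_{t+2},F_{t+2}$. The other segments are unchanged. This matching is $\mu^{t+1}$. Hence, every matching reachable from $\mu^0$ has exactly one blocking coalition, and the problem is not convergent.
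\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.pspace}}]
A path can be guessed step by step while storing only the current matching. Membership in PSPACE follows from Savitch (1970). For hardness and for part (b), we simulate programs.

\medskip
\noindent\textbf{Programs.} A program has finitely many binary cells and finitely many nodes. Each node $u$ is assigned a cell $j(u)$. It is either terminal or has successors $\mathrm{next}(u,0)$ and $\mathrm{next}(u,1)$. At a nonterminal node $u$ whose cell holds $b$, the program flips that cell and moves to $\mathrm{next}(u,b)$.

Deciding whether a program reaches a terminal node, from a given node and given cell contents, is PSPACE-hard. Indeed, take a deterministic Turing machine with a polynomially bounded tape, modified to loop instead of rejecting. Store the tape in binary in the cells, and store the machine's state and head position in the node. A cell can be read and overwritten with one or two flips. By inserting into every transition two nodes that flip two additional cells, we may assume that
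\begin{enumerate}
\item[(P1)] a node and its successor have different cells; and
\item[(P2)] no two nodes are successors of each other.
\end{enumerate}
A \emph{state} is a pair $s=(u,b)$. If $u$ is not terminal, the successors of $s$ are the two states $(\mathrm{next}(u,b),b')$ with $b'\in\{0,1\}$. A \emph{configuration} is a state $(u,b)$ together with cell contents in which $j(u)$ holds $b$. By (P1), the successor state that the program takes can be read from the contents either before or after the flip.

\medskip
\noindent\textbf{Switches and rules.} There is a \emph{control switch} $q(s)$ for each state $s$, and a \emph{data switch} $(j,b)$ for each cell $j$ and value $b$. For $s=(u,b)$, write $p(s)=(j(u),b)$ and $\bar p(s)=(j(u),1-b)$. A configuration is encoded by turning on the control switch of its state and the data switches that describe its cell contents. All other switches are off.

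For each state $s$ and each successor $s'$ of $s$, there are four rules.
\begin{description}
\item[$\rho_1(s,s')$:] turn on $q(s')$ if $\bar p(s')$ and all control switches other than $q(s),q(s')$ are off.
\item[$\rho_2(s,s')$:] turn on $\bar p(s)$ if $q(s)$, $q(s')$, and $p(s)$ are on.
\item[$\rho_3(s,s')$:] turn off $p(s)$ if $q(s)$, $q(s')$, and $\bar p(s)$ are on.
\item[$\rho_4(s,s')$:] turn off $q(s)$ if $p(s)$ and all control switches other than $q(s),q(s')$ are off.
\end{description}
The switch that a rule changes is its \emph{target}; it does not occur in the rule's condition. Rules $\rho_1$ and $\rho_4$ are \emph{control rules}, and rules $\rho_2$ and $\rho_3$ are \emph{data rules}.

\medskip
\noindent\textbf{The problem.} Let $V$ consist of the rules and of two elements $\sigma^0$ (off) and $\sigma^1$ (on) for each switch $\sigma$. Order $V$ by the transitive closure of the following relations:
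\begin{itemize}
\item $\sigma^0<\sigma^1<\rho$ for each data switch $\sigma$, where $\rho$ ranges over the rules with target $\sigma$;
\item $\rho<\sigma^0<\sigma^1$ for each control switch $\sigma$, where $\rho$ ranges over the rules with target $\sigma$;
\item $\sigma^0<\rho$ if $\sigma$ occurs in the condition of the data rule $\rho$;
\item $\rho<\sigma^1$ if $\sigma$ occurs in the condition of the control rule $\rho$.
\end{itemize}
Put the control rules and the elements $\sigma^0$ of data switches at level $0$. Put the data rules and the elements $\sigma^1$ of control switches at level $2$. Put the rest at level $1$. Each relation above increases the level, so we obtain a partial order with no chain of four elements. Taking the closure through the elements of level $1$ shows that the comparable pairs are exactly the following:
\begin{enumerate}
\item[(C1)] the two elements of a switch, or a rule and an element of its target;
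\item[(C2)] a data rule and $\sigma^0$, or a control rule and $\sigma^1$, where $\sigma$ occurs in the rule's condition;
\item[(C3)] a data rule and a control rule such that the target of one occurs in the condition of the other.
\end{enumerate}
If a rule turns $\sigma$ on, its \emph{origin} is $\sigma^0$ and its \emph{aim} is $\sigma^1$. If it turns $\sigma$ off, these are reversed. Let every rule displace its origin and be displaced by its aim. There are no other displacements. Every displacement involves one rule and one element that is not a rule, so there is no cycle of length three. Proposition~\ref{prop.real} now yields, in polynomial time, a normal problem of degree at most three.

\medskip
\noindent\textbf{Blocking.} In every matching below, each switch $\sigma$ is \emph{represented} by exactly one present coalition: $\sigma^0$, $\sigma^1$, or a rule with target $\sigma$. A data switch represented by a rule is \emph{read} as on. A control switch represented by a rule is read as off. Other switches are read in the obvious way. A rule is \emph{active} if its condition holds under this reading. We use three observations.
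\begin{enumerate}
\item[(O1)] An inactive rule does not block, since a switch that violates its condition is represented by a coalition that deters it, by (C2) or (C3). Nor does a rule block if its aim is present.
\item[(O2)] An active rule blocks if its origin is present and no rule of the other kind is present. Indeed, its origin is then the only present coalition comparable with it.
\item[(O3)] An element $\sigma^b$ blocks if and only if it is the aim of a present rule and is not comparable with any other present rule.
\end{enumerate}
A blocking coalition dissolves only coalitions that it displaces. In the cases below, it therefore simply replaces the representative of one switch.

\medskip
\noindent\textbf{One step of the program.} Let $\nu_0$ be the matching that encodes a configuration with nonterminal state $s$, and let $s'$ be the successor that the program takes. Abbreviate $\rho_k=\rho_k(s,s')$, $p=p(s)$, and $\bar p=\bar p(s)$. A superscript $+$ refers to the next configuration. The table gives the representatives of four switches. The other switches are represented as at $\nu_0$, with one exception at $\nu_8$.
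\[
\begin{array}{l|cccc|l}
 & q(s') & \bar p & p & q(s) & \text{blocking coalitions and resulting matchings}\\ \hline
\nu_0 & 0 & 0 & 1 & 1 & \rho_1\ (\nu_1)\\
\nu_1 & \rho_1 & 0 & 1 & 1 & q(s')^1\ (\nu_2)\\
\nu_2 & 1 & 0 & 1 & 1 & \rho_2\ (\nu_3)\\
\nu_3 & 1 & \rho_2 & 1 & 1 & \bar p^{\,1}\ (\nu_4);\quad \rho_3\ (\nu_4')\\
\nu_4 & 1 & 1 & 1 & 1 & \rho_3\ (\nu_5)\\
\nu_4' & 1 & \rho_2 & \rho_3 & 1 & \bar p^{\,1}\ (\nu_5)\\
\nu_5 & 1 & 1 & \rho_3 & 1 & p^0\ (\nu_6)\\
\nu_6 & 1 & 1 & 0 & 1 & \rho_4\ (\nu_7)\\
\nu_7 & 1 & 1 & 0 & \rho_4 & q(s)^0\ (\nu_0^+);\quad \rho_1^+\ (\nu_8)\\
\nu_8 & 1 & 1 & 0 & \rho_4 & q(s)^0\ (\nu_1^+)
\end{array}
\]
The move from $\nu_7$ to $\nu_8$ occurs only if $s'$ is not terminal. In that case, let $s''$ be the successor that the program takes from $s'$, so that $\rho_1^+=\rho_1(s',s'')$. By (P2), $s''\ne s$. At $\nu_8$, the switch $q(s'')$ is represented by $\rho_1^+$. We now show that the last column is correct and complete.

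\emph{Rules at $\nu_0,\nu_1,\nu_7,\nu_8$.} Exactly one control switch $q(t)$ is read as on, where $t=s$ in the first two matchings and $t=s'$ in the last two. The data switches encode a configuration with state $t$. No data rule is active or present. An active control rule has $t$ as one of its two states, which leaves four possibilities.
\begin{itemize}
\item A rule $\rho_4(t,t')$ is inactive, because $p(t)$ is on.
\item A rule $\rho_1(t_0,t)$ has its aim present.
\item A rule $\rho_4(t_0,t)$ is present or has its aim present. Indeed, by (P2), $t_0$ is not a successor of $t$. So $q(t_0)$ is represented by a rule only if $t_0=s$ and $t=s'$, and that rule is $\rho_4(t_0,t)$.
\item A rule $\rho_1(t,t')$ is active exactly when $t'$ is the successor that the program takes. This rule is present at $\nu_1$ and $\nu_8$. By (O2), it blocks $\nu_0$ and, if $s'$ is not terminal, $\nu_7$.
\end{itemize}

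\emph{Rules at $\nu_2,\ldots,\nu_6$ and $\nu_4'$.} Exactly the control switches $q(s)$ and $q(s')$ are read as on. By (P2), an active rule is one of $\rho_1,\ldots,\rho_4$. The aim of $\rho_1$ is present. Rule $\rho_2$ is active at $\nu_2$; at the other matchings, it or its aim is present. Rule $\rho_3$ is inactive at $\nu_2$ and active at $\nu_3$ and $\nu_4$; at the other matchings, it or its aim is present. Rule $\rho_4$ is active only at $\nu_6$, where no data rule is present. No control rule is present at any of these matchings. The entries follow from (O1) and (O2).

\emph{Other coalitions.} By (O3), if exactly one rule is present, its aim blocks. Two rules are present only at $\nu_4'$ and $\nu_8$. At $\nu_4'$, (C2) shows that $p^0$ is comparable with $\rho_2$, whereas $\bar p^{\,1}$ is not comparable with $\rho_3$. At $\nu_8$, it shows that $q(s'')^1$ is comparable with $\rho_4$, whereas $q(s)^0$ is not comparable with $\rho_1^+$. This completes the verification of the table.

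\medskip
\noindent\textbf{Conclusion.} If $s$ is terminal, the argument given for $\nu_0$ shows that no rule blocks the encoding of the configuration. By (O3), that matching is stable. Every matching in the table is blocked, and every blocking advances the index by one, with $\nu_8$ counted on a par with $\nu_0^+$.

Start from the encoding of the initial configuration. If the program never reaches a terminal node, there is no path to stability. If it reaches one after $T$ steps, then paths to stability exist and all have length $8T$. This proves (a). Applying the construction to a program that counts to $2^n$ and then stops proves (b).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor.random}}]
In the first case, a path to stability starts at every matching by Theorem~\ref{thm.domain}. The uniform process is a finite Markov chain that follows each such path with positive probability. It is therefore absorbed at a stable matching with probability one.

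For the second statement, take $k$ disjoint copies of Example~\ref{exam.ring}. The union is normal. Give the coalitions independent Poisson clocks of rate one, and let a coalition form when its clock rings while it blocks. The resulting sequence of matchings is the uniform process. The $k$ copies evolve independently, each according to its own uniform process.

The matching $\mu^0$ has $28$ coalitions, and a copy has $70$. Starting from the empty matching, a copy forms the coalitions of $\mu^0$ in a prescribed order with probability at least $\varepsilon:=70^{-28}$. It then never becomes stable. The whole process reaches stability only if no copy does this, which has probability at most $(1-\varepsilon)^k$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Ackermann, H., P. W. Goldberg, V. S. Mirrokni, H. R\"oglin, and B. V\"ocking (2011). Uncoordinated two-sided matching markets. \emph{SIAM Journal on Computing} 40, 92--106.

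Aharoni, R. and R. Holzman (1998). Fractional kernels in digraphs. \emph{Journal of Combinatorial Theory, Series B} 73, 1--6.

Bir\'o, P., G. Cs\'aji, and I. Schlotter (2025). Stable hypergraph matching in unimodular hypergraphs. arXiv:2502.08827.

Bir\'o, P. and T. Fleiner (2016). Fractional solutions for capacitated NTU-games, with applications to stable matchings. \emph{Discrete Optimization} 22, 241--254.

Bonifacio, A. G., E. Inarra, and P. Neme (2024). A characterization of absorbing sets in coalition formation games. \emph{Games and Economic Behavior} 148; arXiv:2009.11689.

Boros, E. and V. Gurvich (1996). Perfect graphs are kernel solvable. \emph{Discrete Mathematics} 159, 35--55.

Boros, E., V. Gurvich, and A. Vasin (1997). Stable families of coalitions and normal hypergraphs. \emph{Mathematical Social Sciences} 34, 107--123.

Cs\'aji, G. (2026). Finding integral stable matchings is PPAD-complete: unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

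Demange, G. (2004). On group stability in hierarchies and networks. \emph{Journal of Political Economy} 112, 754--778.

Diamantoudi, E., E. Miyagawa, and L. Xue (2004). Random paths to stability in the roommate problem. \emph{Games and Economic Behavior} 48, 18--28.

Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

Kaneko, M. and M. H. Wooders (1982). Cores of partitioning games. \emph{Mathematical Social Sciences} 3, 313--327.

Klaus, B. and F. Klijn (2007). Paths to stability for matching markets with couples. \emph{Games and Economic Behavior} 58, 154--171.

Knuth, D. E. (1976). \emph{Mariages stables}. Les Presses de l'Universit\'e de Montr\'eal.

Kojima, F. and M. U. \"Unver (2008). Random paths to pairwise stability in many-to-many matching problems: a study on market equilibration. \emph{International Journal of Game Theory} 36, 473--488.

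Lov\'asz, L. (1972). Normal hypergraphs and the perfect graph conjecture. \emph{Discrete Mathematics} 2, 253--267.

Muller, D. E. and W. S. Bartky (1959). A theory of asynchronous circuits. In \emph{Proceedings of an International Symposium on the Theory of Switching}, 204--243. Harvard University Press.

Roth, A. E. and J. H. Vande Vate (1990). Random paths to stability in two-sided matching. \emph{Econometrica} 58, 1475--1480.

Samejima, Y. (2018). Random paths to stability in Danilov's three-sided matching model. \emph{Keizai Ronshu} (Toyo University) 43(2), 101--114.

Sands, B., N. Sauer, and R. Woodrow (1982). On monochromatic paths in edge-coloured digraphs. \emph{Journal of Combinatorial Theory, Series B} 33, 271--275.

Savitch, W. J. (1970). Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences} 4, 177--192.

Scarf, H. E. (1967). The core of an $N$ person game. \emph{Econometrica} 35, 50--69.

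\endgroup
\end{document}
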